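\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On the Rigidity of Quadratic Reciprocity in Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

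\begin{abstract}
We prove that every isomorphism between the groups of quadratic characters of two global function fields of odd characteristic which preserves $L$-functions is induced by a unique isomorphism of fields. It is enough to match the Euler factors at all but $o(q^{n/2}/n)$ places of degree $n$. The exponent $1/2$ is optimal, so that, in contrast to the number field case, a set of places of density one does not suffice. As corollaries, we show that norm-preserving Hilbert-symbol equivalences are field isomorphisms, and we determine the degree-preserving symmetries of the Legendre symbol on $\FF_q[t]$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In \cite{CdSLMS}, Cornelissen, de Smit, Li, Marcolli and Smit show that two global fields are isomorphic if their groups of Dirichlet characters admit an isomorphism that preserves $L$-functions. For number fields, less is required and more is true. Smit \cite{Smit} proves for each prime $\ell$ that
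\begin{enumerate}
\item[(a)] every isomorphism between the $\ell$-torsion subgroups of the character groups which preserves $L$-functions is induced by a unique isomorphism of fields,
\item[(b)] it suffices to match the Euler factors on a set of primes of density one.
\end{enumerate}
He attributes the case $\ell=2$ of (a) to Dalla Torre. His argument takes place in a Galois extension of $\mathbb{Q}$ containing both fields. Two function fields have no distinguished common subfield that could play the role of $\mathbb{Q}$. For them, the proof in \cite{CdSLMS} recovers the multiplicative group as the kernel of the reciprocity map. This uses characters of all orders, and the authors remark that the full character group seems to be needed.

We will decide both statements for quadratic characters of global function fields $K$, $K'$ of odd characteristic. Statement (a) is true (Thm.~\ref{thm:main}): the natural map
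\[
\operatorname{Isom}(K,K')\to\{\psi\colon K^\times/K^{\times2}\xrightarrow{\sim}K'^\times/K'^{\times2}\mid L(\psi\chi,s)=L(\chi,s)\text{ for all }\chi\}
\]
is bijective. Over $\FF_q$, one may disregard $o(q^{n/2}/n)$ Euler factors in each degree $n$. Statement (b) is false (Thm.~\ref{thm:sharp}): after disregarding $O(n^2q^{n/2})$ Euler factors in degree $n$, any two function fields with constant field $\FF_q$ can be matched.

The first theorem concerns each individual $\psi$ and has content already for $K=K'=\FF_q(t)$. We will deduce that a Hilbert-symbol equivalence which preserves the norms of almost all places comes from an isomorphism of fields (Cor.~\ref{cor:witt}), and that a permutation of the monic irreducible polynomials which preserves degrees and Legendre symbols is semi-affine (Cor.~\ref{cor:legendre}).

The central step is to lift $\psi$ to quadratic extensions of $K$ and $K'$. Modulo $2$, the equivariant $L$-function of an abelian extension is the determinant of a perfect complex. Its leading coefficients are principal minors of a matrix of residue symbols, and these symbols belong to an extension of $K$. We show that the minors determine enough of the matrix. By iteration we obtain residue symbols of large order over large constant fields. Such symbols are polynomials of small degree, and this forces the correspondence between rational points to be algebraic.

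Section~\ref{sec:prelim} collects what we need on global duality and $L$-functions. Section~\ref{sec:ascent} contains the passage to quadratic extensions. The reconstruction theorems and the counterexample to (b) are proved in Section~\ref{sec:main}.

The function field case of \cite{CdSLMS} goes back to \cite{Cornelissen}. Related results, which use characters of all orders over all constant field extensions, are in \cite{BV} and \cite{CDH}. Our use of leading coefficients is modelled on R\'edei's matrices and on Gross's refined class number formula \cite{Gross}. Over a field, the recovery of a matrix from its principal minors is studied in \cite{Loewy}. The idea of treating a residue symbol as a polynomial comes from the theorems of Carlitz \cite{Carlitz} and McConnel \cite{McConnel} on permutations of a finite field. Back-and-forth constructions of isomorphisms of square class groups, without control on degrees, appear in \cite{PSCL}. Characters of odd order and fields of characteristic $2$ are not treated here.

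\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and global duality}

A function field $K$ is always a global function field of odd characteristic $p$. We write $k$ for its constant field, $q=\#k$, $X$ for the corresponding curve, $g$ for its genus, and $Nv=q^{\deg v}$. Objects attached to a second function field $K'$ carry a prime. Put
\[
H(K)=\HH^1(K,\FF_2)=K^\times/K^{\times2}.
\]
For $\chi\in H(K)$ the \emph{value} $e_v(\chi)$ is $1$, $-1$ or $0$ according as $v$ is split, inert or ramified, and $L(\chi,s)=\prod_v(1-e_v(\chi)Nv^{-s})^{-1}$. Let $\eta$ be the character of the quadratic constant field extension. We call $0$ and $\eta$ \emph{constant}. As a rational function of $q^{-s}$, $L(\chi,s)$ has degree $2g-2+\cond\chi$, where $\cond\chi$ is the sum of the degrees of the ramified places. The number $\cond\chi$ is even. If $\chi$ is not constant, then by Weil's theorem $L(\chi,s)$ is a polynomial with all zeros on $\re s=1/2$.

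The plane $V_v=\HH^1(K_v,\FF_2)$ contains the non-zero unramified class $\nu$. It carries the Hilbert pairing $\langle\cdot,\cdot\rangle_v$, which is alternating if $Nv\equiv1\bmod4$. A character is \emph{trivial at $v$} if its local class is zero. The group $H(K)$ surjects onto every finite product of the $V_v$.

\begin{lem}\label{lem:PT}
Let $m$ be a power of $2$ dividing $q-1$ and identify $\mu_m$ with $\ZZ/m$. Let $\Sigma$ and $\cT$ be disjoint sets of places, with $\Sigma$ finite or $\cT$ empty. An element of the restricted product $\prod'_{v\in\Sigma}\HH^1(K_v,\ZZ/m)$ comes from a character unramified outside $\Sigma\cup\cT$ if and only if it is orthogonal to all characters that are unramified outside $\Sigma$ and trivial on $\cT$.
\end{lem}
\begin{proof}
By Poitou--Tate duality \cite[\S 8.6]{NSW}, the image $H$ of $\HH^1(K,\ZZ/m)$ in the restricted product over all places is discrete and equal to $H^\perp$. Let $W$ be the open subgroup of families unramified outside $\Sigma\cup\cT$. As $W^\perp$ is compact, $(H\cap W)^\perp=H+W^\perp$. So in the product over $\Sigma$, the image of the second group of characters is the orthogonal complement of the image of the first. For $\cT=\emptyset$ this is the claim. For finite $\Sigma$, take complements once more.
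\end{proof}

By Chebotarev's theorem, the condition is empty if $\cT$ contains almost all places of degree prime to $3$.

\subsection{Equivalences}

\begin{defn}
An \emph{equivalence} between $K$ and $K'$ consists of a norm-preserving bijection $\phi$ between their places and an isomorphism $\psi\colon H(K)\to H(K')$ such that $e_{\phi v}(\psi\chi)=e_v(\chi)$ for all $v$ and $\chi$.
\end{defn}

An equivalence identifies $V_v$ with $V_{\phi v}$. This identification preserves $\nu$, and hence the Hilbert pairing.

\begin{lem}\label{lem:euler}
Let $\Sigma$ be a finite set of places. For $v\in\Sigma$ let $m_v>0$, and let $e'_v\colon H(K)\to\{0,\pm1\}$ be a homomorphism on the subgroup $\{e_v\neq0\}$ and zero elsewhere. If $\sum m_ve_v=\sum m_ve'_v$, then $e_v=e'_v$ for all $v$.
\end{lem}
\begin{proof}
Write $2e_v=(-1)^{b_v}+(-1)^{a_v+b_v}$ with linear forms $a_v$, $b_v$, where $a_v$ detects ramification. The same formula holds for $e'_v$ with some $b'_v$. The $2\#\Sigma$ forms $b_v$, $a_v+b_v$ are linearly independent. By independence of characters, $b'_v$ and $a_v+b'_v$ are among them. The only two of them with sum $a_v$ are $b_v$ and $a_v+b_v$.
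\end{proof}

\begin{prop}\label{prop:places}
An isomorphism $\psi\colon H(K)\to H(K')$ that preserves $L$-functions is part of an equivalence.
\end{prop}
\begin{proof}
The zeta functions give $q=q'$ and $g=g'$, so $\psi$ preserves $\cond$. We now argue as in MacWilliams' theorem on isometries of codes. On a finite subgroup $Y\subset H(K)$ we have
\[
2\cond=\sum_v\deg v\,(1-(-1)^{a_v}).
\]
So for each linear form $\lambda\neq0$ on $Y$, the sum of $\deg v$ over the places with $a_v|_Y=\lambda$ is the same for $K$ and $K'$.

Fix $v$ and a character $\chi$ ramified at $v$. For large $Y\ni\chi$, the forms attached to the ramified places of $\chi$ are distinct on $Y$, and similarly for $\psi\chi$. Hence there is a unique place $\phi v$ with $a_{\phi v}\circ\psi=a_v$ on all large $Y$, and $\deg\phi v=\deg v$. By symmetry, $\phi$ is bijective. Comparing Euler products, we obtain $e_{\phi v}\circ\psi=e_v$ from Lem.~\ref{lem:euler} by induction on $\deg v$.
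\end{proof}

\subsection{$L$-functions as determinants}

Let $\Lambda$ be a finite commutative local $\FF_2$-algebra and $R=\Lambda[[t]]$. Let $S\neq\emptyset$ be a finite set of places, $U=X-S$, and $\rho\colon\pi_1(U)\to\Lambda^\times$ a character. Write $\bar\rho$ for its reduction to the residue field and $h_i=\dim\HH^i(U,\bar\rho)$, so that $h_0-h_1+h_2=0$.

\begin{prop}\label{prop:det}
The series $\prod_{v\notin S}(1-\rho(\mathrm{Frob}_v)T^{\deg v})^{-1}$ is a rational function whose value $\Theta$ at $T=1+t$ lies in $R[1/t]^\times$. The cohomology of $U$ with coefficients in the character $\rho\cdot(1+t)^{\deg}$ is represented, compatibly with change of rings, by a complex
\[
R^{h_0}\xrightarrow{d^0}R^{h_1}\xrightarrow{d^1}R^{h_2}
\]
whose differentials vanish modulo the maximal ideal. It is acyclic over $R[1/t]$, and its determinant is $\Theta$ up to a factor in $R^\times$.
\end{prop}

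The determinant is normalised to be $\det d^1$ if $h_0=0$. Up to Poincar\'e duality and the choice of a minimal complex, this is the main conjecture \cite[Thm.~4.4]{Witte} for the constant $\ZZ_2$-extension. For commutative $\Lambda$ it also follows directly from Deligne's trace formula \cite{Deligne}.

We will use it with
\begin{equation}\label{eq:rho}
\Lambda=A[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2),\qquad\rho=\rho_0\prod_i(1+\chi_ix_i),
\end{equation}
where $\rho_0$ takes values in $A^\times$ and $\chi_i\in H(K)$. If the differentials vanish modulo $(t,x_1,\dots,x_r)$, their linear terms are connecting homomorphisms. They are therefore given by the cup product with $t\eta+\sum x_i\chi_i$.

\section{Quadratic extensions}\label{sec:ascent}

\noindent Fix an equivalence $(\phi,\psi)$ between $K$ and $K'$, and a quadratic extension $F/K$ with character $\chi_F$. We assume that
\begin{enumerate}
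\item[(i)] $\chi_F=\eta$ or $q\equiv1\bmod4$,
\item[(ii)] $\chi_F$ is ramified only at places of degree prime to $3$.
\end{enumerate}
Let $F'/K'$ correspond to $\psi\chi_F$. We will construct an equivalence between $F$ and $F'$.

Let $K_3/K$ be the cubic constant field extension and $E=FK_3$. Then $G=\Gal(E/K)$ is generated by an element $\gamma$ of order $3$ and an element $\sigma$ of order $2$. A place of $K$, $F$ or $E$ is \emph{good} if the place of $K$ below it splits completely in $E$, and \emph{bad} otherwise. The map $\phi$ respects good places, and their norms are $\equiv1\bmod4$. The good places of $E$ have density one, so a character of $E$ or $F$ is determined by its values at good places.

Let $M\subset H(E)$ be the group of characters unramified at all bad places, and put
\[
Y=\{\theta\in M\mid(1+\gamma+\gamma^2)\theta=0\}.
\]
For a place $v$ of $E$ over a good place $P$ of $K$ we have $V_v=V_P$. So any bijection between the good places of $E$ and $E'$ which lies over $\phi$ identifies the local groups.

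\subsection{The Hermitian part}

\begin{prop}\label{prop:herm}
There is a bijection between the good places of $E$ and $E'$, lying over $\phi$ and equivariant for an isomorphism $G\cong G'$, under which $Y$ and $Y'$ have the same image in $\prod_{v\text{ good}}V_v$.
\end{prop}
\begin{proof}
Write $\FF_4=\FF_2(\omega)$ and $\FF_2[G]=\FF_2[\sigma]\times A$ with $A=\FF_4[\sigma]$. We normalise the resulting character $\rho_0$ with values in $A^\times$ by $\rho_0(\mathrm{Frob}_P)=\omega^{\deg P}\sigma^{\chi_F(\mathrm{Frob}_P)}$, and likewise for $K'$. Let $*$ be the involution of $A$ with $\omega^*=\omega^2$ and $\sigma^*=\sigma$, and let $\Tr x=x+x^*$. One checks that $\{x\in A\mid xx^*=1\}=G$.

Let $\cP$ be the set of good places of $K$. By Shapiro's lemma, $Y$ is the module of classes in $\HH^1(K,\rho_0)$ unramified outside $\cP$. The choice of a place of $E$ above $P\in\cP$ identifies $\HH^1(K_P,\rho_0)$ with $V_P\otimes A$. At places of degree prime to $3$, all local cohomology groups of $\rho_0$ vanish.

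\emph{Step 1: the matrix.} The group $\HH^1(X,\bar\rho_0)$ injects into $\HH^1(E,\FF_4)$. By Chebotarev's theorem there is a finite set $\Sigma_0\subset\cP$ such that it maps isomorphically to the sum of the unramified local groups at $\Sigma_0$. For $P\in\cP$ choose coordinates $a_P,b_P$ on $V_P$ with
\begin{equation}\label{eq:coord}
(a_P(\nu),b_P(\nu))=(1,0)\text{ for }P\in\Sigma_0,\qquad(a_P(\nu),b_P(\nu))=(0,1)\text{ otherwise.}
\end{equation}
The Hilbert pairing is $a_P\otimes b_P+b_P\otimes a_P$.

Let $\Sigma_0\subset\Sigma\subset\cP$ with $\Sigma$ finite and non-empty. Let $S$ be the union of $\Sigma$ and a finite set of places of degree prime to $3$ containing the ramified places of $\chi_F$. By Poitou--Tate duality, $\HH^2(U,\rho_0)\to A^\Sigma$ is onto. The kernel of the corresponding map for $\bar\rho_0$ is dual to the group of everywhere unramified classes trivial on $S$, which is zero. Hence $h_0=0$ and $h_1=h_2=\#\Sigma$, and the minimal complex of $\rho_0$ has zero differential. So $\HH^1(U,\rho_0)$ is free over $A$, with reduction $\HH^1(U,\bar\rho_0)$.

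For $\Sigma=\Sigma_0$ this reduction is $\HH^1(X,\bar\rho_0)$, by dimension. It follows that for every $\Sigma$ the map $(a_P)\colon\HH^1(U,\rho_0)\to A^\Sigma$ is injective modulo the maximal ideal, hence bijective. Thus $Y$ has a basis $(g_P)_{P\in\cP}$ dual to the $a_P$. Put
\[
\Omega(P,Q)=b_P(g_Q).
\]
Hilbert reciprocity in $E$ gives $\Omega(Q,P)=\Omega(P,Q)^*$. Chebotarev's theorem for $E$ gives:
\begin{equation}\label{eq:rich}
\text{for finite $Z\subset\cP$, every vector in $A^Z$ equals $(\Omega(P,Q))_{Q\in Z}$ for some $P\notin Z$.}
\end{equation}

\emph{Step 2: its principal minors.} By Lem.~\ref{lem:PT} there are $\chi_{P,a},\chi_{P,b}\in H(K)$, for $P\in\Sigma$, with the following properties. They are trivial on $\Sigma-\{P\}$, they are ramified outside $\Sigma$ only at places of degree prime to $3$, and pairing with them at $P$ gives $a_P$ and $b_P$ respectively. Enlarge $S$ accordingly and use these characters in \eqref{eq:rho}. By Prop.~\ref{prop:det} there is $u\in A^\times$ such that for every $Z\subset\Sigma$ the coefficient of
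\[
\prod_{P\in Z}x_{P,b}\prod_{P\in\Sigma-Z}x_{P,a}
\]
in $\Theta|_{t=0}$ is $u\det\Omega_Z$. Here $\Omega_Z$ denotes the principal submatrix.

The corresponding Euler product for $K'$ is again $\Theta$. Modulo $(t,1+\sigma)$ it lies in the $h'_2$-th power of the ideal generated by the variables. The case $Z=\emptyset$ therefore gives $h'_2\le\#\Sigma$. As $\HH^2(U',\rho'_0)\to A^\Sigma$ is onto, equality holds and $\HH^1(U',\rho'_0)$ is free as before. The coefficient for $Z=\emptyset$ is a unit, so $(a_P)$ is bijective for $K'$ too. We obtain a Hermitian matrix $\Omega'$, also indexed by $\cP$, with the same principal minors as $\Omega$. In particular, for distinct $P,Q,R$ the quantities
\begin{equation}\label{eq:cycles}
\Omega(P,Q)\Omega(P,Q)^*,\qquad\Tr\bigl(\Omega(P,Q)\Omega(Q,R)\Omega(R,P)\bigr)
\end{equation}
are the same for $\Omega$ and $\Omega'$.

\emph{Step 3: normalisation.} Changing the chosen places of $E'$ conjugates $\Omega'$ by a diagonal matrix with entries in $G$. Replacing $\omega$ by $\omega^2$ in $\rho'_0$ applies $*$ to all entries. It remains to achieve $\Omega'=\Omega$ by such changes. By compactness it suffices to do so on a given finite set $Z$.

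By \eqref{eq:rich} there is $P_0$ such that $\cP_1=\{Q\neq P_0\mid\Omega(P_0,Q)=1\}$ contains $Z$. For $Q\in\cP_1$ the entry $\Omega'(P_0,Q)$ has norm $1$, so we may arrange that it is $1$. By \eqref{eq:cycles}, corresponding entries of $\Omega$ and $\Omega'$ on $\cP_1$ then have the same norm and trace. From now on all indices lie in $\cP_1$, where \eqref{eq:rich} still holds.

Call $\{P,Q\}$ an \emph{edge} if $\Omega(P,Q)\in\{\omega,\omega^2\}$. Then $\Omega'(P,Q)\in\{\omega,\omega^2\}$ as well, and we call the edge \emph{kept} if the two entries agree. Suppose that $\{P,Q\}$ and $\{P,R\}$ are edges and $\Omega(Q,R)=1$. Then $\Omega'(Q,R)$ is a unit fixed by $*$, and \eqref{eq:cycles} shows that both edges are kept or neither is. The assumption $\Omega(Q,R)=1$ can be dropped: compare both with an edge $\{P,W\}$ such that $\Omega(W,Q)=\Omega(W,R)=1$. By \eqref{eq:rich}, any two edges are joined by a chain of edges. So after applying $*$ if necessary, all edges are kept.

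Finally, given $Q\neq R$, choose $P$ with $\Omega(P,Q)=\Omega(R,P)=\omega$. Then $x=\Omega(Q,R)-\Omega'(Q,R)$ satisfies $\Tr x=\Tr(\omega^2x)=0$, so $x=0$.
\end{proof}

We identify the good places of $E$ and $E'$ by this bijection, and hence also those of $F$ and $F'$. Call $\theta\in H(E)$ \emph{generic} if $\theta+\sigma\theta$ is not constant.

\begin{lem}\label{lem:RH}
Let $\theta\in H(E)$ and $\theta'\in H(E')$ have the same values at all good places. If $\theta$ is generic or $\theta\in Y$, then $L(\theta,s)=L(\theta',s)$.
\end{lem}
\begin{proof}
The decomposition of a place $P$ in $E$ depends only on $\deg P$ and $e_P(\chi_F)$. This settles the case $\theta=0$. Otherwise $\theta$ and $\theta'$ are not constant, and it suffices to compare the zeros on $\re s=1/2$.

Finitely many Euler factors contribute no zeros or poles on this line. Nor do the places of residue degree at least $3$ over $K$, as their product converges absolutely for $\re s>1/3$. The remaining bad places are inert over $K_3$. Let $I(\theta,s)$ be the Euler product over all places inert over $K_3$, and let $c\in H(K_3)$ be the corestriction of $\theta$. Up to a product that converges absolutely for $\re s>1/4$,
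\[
I(\theta,s)^2=L(c,2s)/L(c+\chi_F,2s).
\]
If $\theta$ is generic, neither $c$ nor $c+\chi_F$ is constant, so this has no zero or pole on $\re s=1/2$. The same applies to $\theta'$, which is also generic.

If $\theta\in Y$ is not generic, then $\theta+\sigma\theta=0$, so $c\in\{0,\chi_F\}$. As $1+\gamma+\gamma^2$ kills $c$, we get $c=0$. Likewise $c'=0$, so $I(\theta,s)=I(\theta',s)$.
\end{proof}

\subsection{The invariant part}

A \emph{triple} is the set $\{v,\gamma v,\gamma^2v\}$ of places of $E$ over a good place of $F$. A good place of $E$, or its triple, is \emph{even} or \emph{odd} according to its degree over the constant field of $E$. In this subsection $\eta$ denotes the non-zero constant character of $E$.

\begin{lem}\label{lem:approx}
Let $Y_0\subset Y$ be a finite $\gamma$-stable subgroup, unramified outside a finite union of triples $\Sigma$. Let $c\in\bigoplus_{v\in\Sigma}V_v$ have sum zero on each triple and be orthogonal to $Y_0$. Then $c$ comes from an element of $Y$ which outside $\Sigma$ is ramified only at odd places where $Y_0$ is trivial. The same holds with even places instead of odd ones.
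\end{lem}
\begin{proof}
Let $\cT$ be the set of permitted places. By Chebotarev's theorem, a character trivial on $\cT$ lies in $Y_0+\FF_2\eta$, so it is orthogonal to $c$. Use Lem.~\ref{lem:PT} and apply $\gamma+\gamma^2$ to the resulting character.
\end{proof}

Let $H_0(F)\subset H(F)$ be the group of characters unramified at all bad places. Restriction identifies it with the $\gamma$-invariants of $M$.

\begin{prop}\label{prop:inv}
There is an isomorphism $\psi_0\colon H_0(F)\to H_0(F')$ which preserves the values at all good places.
\end{prop}
\begin{proof}
\emph{Step 1: the matrix.} Choose good places of $E$ in distinct triples, exactly one of them odd, whose Frobenius elements form a basis of the dual of the group of unramified characters. Call this set $S_0$ and its odd element $v_0$. Choose coordinates $a_v,b_v$ as in \eqref{eq:coord}, with $S_0$ in place of $\Sigma_0$.

For a finite set $S\supset S_0$ of good places, let $U$ be its complement in the curve of $E$. The local invariants map $\HH^2(U,\FF_2)$ onto $\FF_2^{S-\{v_0\}}$, with kernel $\Pic(U)/2=0$. So $h_1=\#S$. As before, $M$ has a basis $(g_v)$ dual to the $a_v$, and $\Omega(v,w)=b_v(g_w)$ is a symmetric matrix over $\FF_2$. Note that $g_{v_0}=\eta$.

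\emph{Step 2: leading terms.} Apply Prop.~\ref{prop:det} to $E$, with $\rho_0=1$ and with characters $\chi_i\in Y$ unramified outside $S$. Put $\xi=t\eta+\sum x_i\chi_i$ and decompose $\HH^1(U,\FF_2)=\FF_2\eta\oplus\ker a_{v_0}$. Let $\delta$ be the first coordinate of $d^0$, and let $N$ be the restriction of $d^1$ to the second summand. Then $\Theta\delta=\det N$ up to a unit. The linear term of $\delta$ is $a_{v_0}(\xi)=t+\cdots$, which is a non-zero divisor in the graded ring of $R$. The determinant $\det N$ has order at least $h_1-1$, and its term of that degree is
\[
D=\det\bigl(\langle\xi,\cdot\rangle_v|_{\ker a_{v_0}}\bigr)_{v\in S-\{v_0\}}
=\det\bigl(b_v(\xi)\delta_{vw}+a_v(\xi)\Omega(v,w)\bigr)_{v,w\in S-\{v_0\}}.
\]

An Euler product with coefficients in $\ZZ[(\ZZ/2)^r]$ is determined by its images under all characters. So Lem.~\ref{lem:RH} gives $\Theta=\Theta'$. It follows that $\det N$ and $\det N'$ have the same order and the same leading term.

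\emph{Step 3: choice of characters.} Call a finite set $Z$ of even places \emph{admissible} if it contains $S_0-\{v_0\}$ and meets each triple at most once. Fix such a $Z$ and a subset $W\subset Z$. Let $\xi_w\in V_w$ be the class whose pairing is $b_w$ for $w\in W$, and $a_w$ for $w\in Z-W$.

For each $w\in Z$, Lem.~\ref{lem:approx} provides two elements of $Y$ with components
\[
(\xi_w,\xi_w,0)\quad\text{and}\quad(0,\nu,\nu)\qquad\text{at }(w,\gamma w,\gamma^2w),
\]
trivial on the other triples meeting $Z$, and elsewhere ramified only at odd places. Give them the variables $x_w$ and $\tilde x_w$. In addition, take any $\chi_1,\dots,\chi_r\in Y$ that are trivial on the triples meeting $Z$ and ramified only at odd places. Put $\chi=\sum x_i\chi_i$.

We may take $S=Z\cup\gamma Z\cup O\cup\{v_0\}$, where $O$ is a set of odd places other than $v_0$. Row $w$ of $D$ is $x_w\langle\xi_w,\cdot\rangle_w$, and modulo $x_w$ row $\gamma w$ is $\tilde x_wa_{\gamma w}$. Since the variables have square zero,
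\[
D=\prod_{w\in Z}x_w\tilde x_w\prod_{v\in O}(t+b_v(\chi))\sum_{J\subset O}\det\Omega_{W\cup J}\prod_{v\in J}z_v,\qquad z_v=\frac{a_v(\chi)}{t+b_v(\chi)}.
\]

For $r=0$ and $W=\emptyset$ this is non-zero. Hence $h'_1\le\#S$, and so $h'_1=\#S$. The same computation for $E'$ then shows that $(a_v)$ is bijective on $\HH^1(U',\FF_2)$. It is therefore injective on $M'$, and bijective by counting dimensions. So we have a symmetric matrix $\Omega'$ for $E'$, and in all cases the sum over $J$ is the same for $\Omega$ and $\Omega'$.

Introduce further variables $z_w$ of square zero for $w\in Z$, and let $z$ be the diagonal matrix $(z_v)_{v\in Z\cup O}$. Summing over $W$, we obtain
\begin{equation}\label{eq:dets}
\det(1+z\Omega)=\det(1+z\Omega').
\end{equation}

\emph{Step 4: linear relations.} Put $\Delta=\Omega+\Omega'$, and view it as a symmetric form on $M$ by means of the basis $(g_v)$. Its radical contains $\eta$, and by Prop.~\ref{prop:herm} it contains $Y$.

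All $z_v$ have square zero. In the expansion of a symmetric determinant in characteristic $2$, only involutions survive. Therefore
\[
\det(1+z\Omega)=\prod_v(1+\Omega(v,v)z_v)\prod_{\{v,w\},\,v\neq w}(1+\Omega(v,w)z_vz_w).
\]
This expression turns sums of matrices into products, so \eqref{eq:dets} says that $\det(1+z\Delta)=1$.

Put $\beta_{ij}=\sum_v\langle\chi_i,\chi_j\rangle_v\,g_v\in M$. Since $z_v=a_v(\chi)/t+a_v(\chi)b_v(\chi)/t^2$ for $v\in O$, we have
\[
\sum_vz_vg_v\equiv\sum_i\frac{x_i}{t}\chi_i+\sum_{i<j}\frac{x_ix_j}{t^2}\beta_{ij}+\sum_{w\in Z}z_wg_w\pmod\eta.
\]
In general, if $\sum z_vg_v=\sum m_\mu c_\mu$ with $m_\mu^2=0$ and $c_\mu\in M$, then
\[
\det(1+z\Delta)=\sum_I\det\bigl(\Delta(c_\mu,c_\lambda)\bigr)_{\mu,\lambda\in I}\prod_{\mu\in I}m_\mu.
\]
Indeed, let $c$ be the coordinate matrix of the $c_\mu$. As permanents are determinants, the index set $I$ contributes $\sum_J\det c_{J,I}\det\Delta_J$ on the left. The Cauchy--Binet formula gives the same on the right, because the off-diagonal terms cancel in pairs.

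The terms involving a vector $\chi_i$ or $\eta$ vanish. The coefficients of $z_w$ and $x_ix_j$ give $\Delta(g_w,g_w)=\Delta(\beta_{ij},\beta_{ij})=0$. Those of $z_wz_u$, $z_wx_1x_2$ and $x_1x_2x_3x_4$ then give, for $w,u\in Z$,
\begin{gather}
\Delta(g_w,g_u)=0,\qquad\Delta(g_w,\beta_{12})=0,\label{eq:rel1}\\
\Delta(\beta_{12},\beta_{34})+\Delta(\beta_{13},\beta_{24})+\Delta(\beta_{14},\beta_{23})=0.\label{eq:rel2}
\end{gather}

\emph{Step 5: the form $\Delta$.} Let $M^+\subset M$ consist of the characters unramified at all odd places. Since $\cond$ is even, $M^+$ is spanned by $\eta$ and the $g_w$ with $w$ even. Let $Z$ be admissible. By Lem.~\ref{lem:approx}, adding an element of $Y\cap M^+$ makes a given element of $M^+$ trivial at all places of $\gamma Z\cup\gamma^2Z$. So modulo $Y$ and $\eta$, the group $M^+$ is spanned by the $g_u$ for which $Z\cup\{u\}$ is admissible. Using this twice, \eqref{eq:rel1} gives $\Delta(M^+,M^+)=0$.

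For $\theta\in M$, let $\varrho(\theta)$ be the set of odd triples containing an odd number of ramified places of $\theta$. This set has even cardinality. The map $\varrho$ is additive for the symmetric difference, and its kernel is $M^++Y$ by Lem.~\ref{lem:approx}. By reciprocity, the odd ramified places of $\beta_{ij}$ are exactly those with $\langle\chi_i,\chi_j\rangle_v=1$.

Let $\fp\neq\fq$ be odd triples. By Lem.~\ref{lem:approx}, choose $\chi_1$ as in Step~3 with components $(\pi,\pi,0)$ on $\fp$ and on $\fq$, where $\pi$ stands for a ramified class. Next choose $\chi_2$ with components $(0,\nu,\nu)$ on both, trivial on the other triples where $\chi_1$ ramifies, and ramified only where $\chi_1$ is trivial. The orthogonality condition holds because the contributions of $\fp$ and $\fq$ cancel. Then $\varrho(\beta_{12})=\{\fp,\fq\}$. So \eqref{eq:rel1} gives $\Delta(M^+,M)=0$, and $\Delta$ factors through $\varrho$.

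Let $\{\fp',\fq'\}$ be a second pair, disjoint from the first. We may take $\chi_1,\chi_2$ trivial on it. Repeat the construction for this pair, with $Y_0$ containing $\chi_1$ and $\chi_2$, and with zero components wherever these two or their conjugates ramify. This yields $\chi_3,\chi_4$ with $\varrho(\beta_{34})=\{\fp',\fq'\}$ and $\beta_{13}=\beta_{14}=0$. By \eqref{eq:rel2} and bilinearity,
\begin{equation}\label{eq:disjoint}
\Delta(\theta_1,\theta_2)=0\qquad\text{whenever }\varrho(\theta_1)\cap\varrho(\theta_2)=\emptyset.
\end{equation}

\emph{Step 6: conclusion.} Let $\theta\in M$ be $\gamma$-invariant, and let $\theta'\in M'$ have the same coordinates $a_v$. Then $b_v(\theta')-b_v(\theta)=\Delta(g_v,\theta)$. This vanishes at even places and at $v_0$. In particular, $\theta$ and $\theta'$ ramify at the same places. By \eqref{eq:disjoint}, $\Delta(g_v,\theta)$ takes a single value $c$ on the odd places $v\neq v_0$ where $\theta$ is unramified, and $c=0$ if $\theta$ is unramified at $v_0$.

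So $\psi_0\theta=\theta'+c\eta$ has the same values as $\theta$ at all good places. This property determines it. Hence it is $\gamma$-invariant and additive in $\theta$. Exchanging $E$ and $E'$ gives the inverse map.
\end{proof}

\subsection{Lifting equivalences}

\begin{thm}\label{thm:ascent}
Under the assumptions \textup{(i)} and \textup{(ii)}, there is an equivalence $(\phi_F,\psi_F)$ between $F$ and $F'$ such that $\phi_F$ lies over $\phi$.
\end{thm}
\begin{proof}
By Lem.~\ref{lem:PT}, characters of $F$ may be prescribed at finitely many places at the cost of further ramification at good places only. In particular, the characters that are not generic on $E$ form a subgroup of infinite index, both in $H_0(F)$ and in $H(F)$. So an identity between functions on a finite quotient of either group may be checked on generic characters.

We first match the bad places. Each bad place $u$ of $E$ gives a homomorphism $e_u\colon H_0(F)\to\{\pm1\}$. By Lem.~\ref{lem:RH}, the Euler products over the bad places of $E$ and $E'$ agree for generic characters. Induction on the norm and independence of characters show that the pairs $(Nu,e_u)$ form the same multiset for $E$ and $E'$. Now $e_u$ determines the place of $F$ below $u$. Its multiplicity, $1$ or $3$, together with $Nu$, determines the norm of that place. We obtain a norm-preserving bijection $\phi_F$ of all places, under which $\psi_0$ preserves all values.

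Next we extend $\psi_0$. It identifies the local groups at good places, compatibly with the pairings. Given $\theta\in H(F)$, choose $\theta_1\in H(F')$ whose bad ramified places correspond to those of $\theta$. By reciprocity in $F$ and in $F'$, the family $(\theta_v-\theta_{1,v})_{v\text{ good}}$ is orthogonal to $H_0(F')$. By Lem.~\ref{lem:PT} it comes from some $\theta_2\in H_0(F')$. Put $\psi_F\theta=\theta_1+\theta_2$.

This character has the same values as $\theta$ at good places, which determines it, and it has the same ramification everywhere. So $\psi_F$ is a homomorphism, and an isomorphism by symmetry. By Lem.~\ref{lem:RH}, Lem.~\ref{lem:euler} with $m_v\in\{1,3\}$, and induction on the norms of the places of $E$, it preserves all values.

Finally, $\psi_F(\chi|_F)=(\psi\chi)|_{F'}$ for $\chi\in H(K)$, as one sees at the good places. Suppose that $w$ lies over $P$, but $\phi_Fw$ lies over $\phi Q$ with $Q\neq P$. Choosing $\chi$ trivial at $Q$ with $\chi|_F$ non-trivial at $w$ gives a contradiction.
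\end{proof}

\section{Reconstruction theorems}\label{sec:main}

\noindent In the first two subsections we fix an equivalence $(\phi,\psi)$ between $K$ and $K'$.

\subsection{Characters of $2$-power order}

Let $m\ge4$ be a power of $2$ dividing $q-1$. Let $H_m(K)$ be the group of characters with values in $\ZZ/m$ that are ramified only at places of degree prime to $3$. Fix generators of $\mu_m(k)$ and $\mu_m(k')$. A character $\chi$ is then the Kummer class of a function $f$, and we put $\ord_v\chi=\ord_vf\in\ZZ/m$. If $v$ is rational and $f$ is a unit at $v$, then $\chi(\mathrm{Frob}_v)$ is the discrete logarithm of $f(v)^{(q-1)/m}$.

\begin{lem}\label{lem:high}
There are an isomorphism $\psi_m\colon H_m(K)\to H_m(K')$ and a unit $u\in(\ZZ/m)^\times$ with the following properties. The ramified places of $\chi$ and $\psi_m\chi$ correspond under $\phi$. At every rational place $v$ we have $\ord_{\phi v}\psi_m\chi=u\ord_v\chi$, and $\psi_m\chi(\mathrm{Frob}_{\phi v})=\chi(\mathrm{Frob}_v)$ if $\chi$ is unramified at $v$.
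\end{lem}
\begin{proof}
The cyclic extension $L/K$ cut out by $\chi$ is a tower of quadratic extensions satisfying (i) and (ii). Thm.~\ref{thm:ascent} gives a separable extension $L'/K'$ of the same degree, in which $\phi v$ has the same residue degrees as $v$ has in $L$, for every $v$. By Chebotarev's theorem, $L'/K'$ is Galois, cyclic, and determined by $L$. Its ramified places and its split places correspond to those of $L$.

By symmetry we get a bijection between the cyclic subgroups of $H_m(K)$ and $H_m(K')$. Now $\chi$ lies in the span of $\chi_1,\dots,\chi_r$ if and only if it is trivial at almost all places where all $\chi_i$ are trivial. So the bijection extends to an isomorphism of subgroup lattices.

By a theorem of Baer \cite{Baer}, an isomorphism between the subgroup lattices of two abelian groups of exponent $m$, one of which contains $(\ZZ/m)^3$, is induced by an isomorphism of groups. This gives $\psi_m$. We scale it so that it respects the character $\deg\bmod m$.

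Let $v$ be rational. On the characters unramified at $v$, evaluation at $\mathrm{Frob}_v$ and at $\mathrm{Frob}_{\phi v}$ have the same kernel, and both send $\deg$ to $1$. So they agree. Similarly, $\ord_{\phi v}\circ\psi_m=u_v\ord_v$ for a unit $u_v$.

Let $w\neq v$ be rational and choose $\chi_1\in H_m(K)$ with $\ord_v\chi_1=\ord_w\chi_1=1$. By Lem.~\ref{lem:PT} and Chebotarev's theorem, there is $\chi_2\in H_m(K)$ with Frobenius values $1$ and $-1$ at $v$ and $w$, trivial at the other ramified places of $\chi_1$, and ramified only where $\chi_1$ is trivial. Reciprocity for $\psi_m\chi_1$ and $\psi_m\chi_2$ gives $u_v=u_w$.
\end{proof}

\subsection{Rational points over large fields}

\begin{lem}\label{lem:grid}
Let $\cB,\cC\subset k$ each have more than $(2d+1)D$ elements, and let $\Psi\colon\cB\times\cC\to k$. Assume that every $\Psi(\cdot,c)$ and every $\Psi(b,\cdot)$ is given by a non-zero polynomial of degree at most $D$ with at most $d$ distinct roots in $\bar k$. Then there are at most $d$ irreducible polynomials $P(b,c^{p^s})$, with $1\le\deg_bP\le d$ and $\deg_cP\le d$, with the following property. If $c_0\in\cC$ and $b_0$ is a root of $\Psi(\cdot,c_0)$ of multiplicity prime to $p$, then one of them vanishes at $(b_0,c_0)$.
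\end{lem}
\begin{proof}
By interpolation, $\Psi$ is given by a polynomial of degree at most $D$ in each variable. Consider the linear system
\[
U\,\partial_b\Psi=U_1\Psi
\]
in the $2d+1$ coefficients of two polynomials $U$, $U_1$ in $b$ of degrees at most $d$ and $d-1$. It has a non-zero solution for each $c\in\cC$. Its minors of size $2d+1$ have degree at most $(2d+1)D$ in $c$, so they vanish identically.

Hence $\partial_b\Psi/\Psi=U_1/U$ with coprime $U,U_1\in k[b,c]$ and $\deg_bU\le d$. Then $U$ divides $\Psi$, and $U$ vanishes at every $(b_0,c_0)$ as in the statement. Factors of $U$ that do not involve $b$ have no zero in $\cC$. There are at most $d$ other irreducible factors.

If such a factor involves $c$, write it as $P(b,c^{p^s})$ with $P$ separable in $c$. The product of the discriminant and the leading coefficient of $P$ with respect to $c$ has degree at most $2dD$ in $b$. So for some $b\in\cB$ the polynomial $P(b,\cdot)$ has $\deg_cP$ distinct roots. As $P(b,c^{p^s})$ divides $\Psi(b,\cdot)$, we get $\deg_cP\le d$.
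\end{proof}

Let $K_n$ be the constant field extension of $K$ of degree $2^n$, with constant field $k_n$, and put $Q=q^{2^n}$. By Thm.~\ref{thm:ascent} there is an equivalence $(\phi_n,\psi_{(n)})$ between $K_n$ and $K'_n$ such that $\phi_n$ lies over $\phi$. Below, \emph{bounded} means bounded independently of $n$.

\begin{prop}\label{prop:points}
For large $n$ there is an isomorphism of fields $K_n\to K'_n$ which induces $\phi_n$ on all but a bounded number of rational places.
\end{prop}
\begin{proof}
Fix $d>2g$ prime to $p$. For some $n_0$, Riemann--Roch provides $h\in K_{n_0}$ and $h'\in K'_{n_0}$, each with exactly $d$ poles, all simple and rational. The Galois closures of these two coverings of $\mathbb{P}^1$ have a completely split place, so they involve no constant field extension. By Chebotarev's theorem, for large $n$ at least $Q/(2\cdot d!)$ finite fibres of $h$ consist of $d$ rational places of $K_n$. The same holds for $h'$.

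\emph{Step 1: an algebraic relation.} Let $m$ be a large power of $2$, to be fixed independently of $n$, and put $e=(Q-1)/m$. For a completely split fibre $h=c$, including $c=\infty$, and a completely split fibre $h'=b$, put
\[
A_c(b)=\prod_{h(x)=c}(b-h'(\phi_nx)),\qquad B_b(c)=\prod_{h'(\phi_nx)=b}(h(x)-c),
\]
omitting infinite factors. Let $\cC$ and $\cB$ be the sets of those finite $c$ and $b$ for which no factor is omitted. This excludes at most $d$ finite values on each side, and $A_\infty$ has no zero in $\cB$.

For $c\in\cC$, apply Lem.~\ref{lem:high} over $K_n$ to the Kummer class of $h-c$. The norm of its image to $k'_n(h')$ is the class of a constant times $(A_c/A_\infty)^u$. Sum the Frobenius values over the fibre $h'=b$ and choose an isomorphism $k'_n\cong k_n$. We find
\begin{equation}\label{eq:psi}
\kappa_c\,A_c(b)^{we}=A_\infty(b)^{we}B_b(c)^e\qquad(b\in\cB,\ c\in\cC)
\end{equation}
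with constants $\kappa_c\neq0$. If $A_c(b)=0$, both sides vanish. The unit $w\in(\ZZ/m)^\times$ is $u$ times a factor comparing the two generators of $\mu_m$.

Changing the isomorphism $k'_n\cong k_n$ multiplies $w$ by an arbitrary power of $p$. The powers of $p$ are dense in an open subgroup of $\ZZ_2^\times$. So we may represent $w$ by a positive integer which is prime to $p$ and bounded in terms of $p$ alone.

Fix $m$ so large that Lem.~\ref{lem:grid} applies to the function \eqref{eq:psi} with $D=dwe$. Since $p\nmid dwe$, each $A_c^{we}$ has a root of multiplicity prime to $p$. Polynomials in $b$ alone account for a bounded number of these roots. So there is an irreducible $P$, involving both variables and of degree at most $d$ in each, such that
\[
P(h'(\phi_nx),h(x)^{p^s})=0
\]
for at least $\varepsilon Q$ rational places $x$. Here and below, $\varepsilon>0$ is independent of $n$. Changing the isomorphism $k'_n\cong k_n$ once more, we may assume $s=0$.

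\emph{Step 2: the correspondence is a graph.} The relation defines a curve of bounded bidegree on $X\times X'$ over $k_n$. After shrinking $\varepsilon$, one geometrically irreducible component contains $\varepsilon Q$ of the points $(x,\phi_nx)$ in its smooth locus. Its normalisation $\Gamma$ has bounded genus, and the projections $\pi$, $\pi'$ from $\Gamma$ are finite of bounded degree. Outside a bounded set, the map $(\pi,\pi')$ is injective and the ramification indices of $\pi$ and $\pi'$ are their inseparable degrees, which are odd.

For rational $x$, let $D_x$ be the symmetric difference of the geometric fibres $\pi^{-1}(x)$ and $\pi'^{-1}(\phi_nx)$. We claim that $D_x=\emptyset$ for all but a bounded number of $x$. The $D_x$ have bounded size, and each point lies in at most two of them. So if the claim fails, then for any fixed $r$ and infinitely many $n$ there are $r$ places $x$ whose fibres avoid the bounded set and whose $D_x$ are non-empty and pairwise disjoint.

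The group $\Pic/2$ of $K_n$ has dimension at most $2g+1$. Hence there is a space of characters $\chi\in H(K_n)$ of dimension $r-2g-1$ whose non-zero elements are ramified, but only at these $r$ places. For each of them, $\pi^*\chi+\pi'^*\psi_{(n)}\chi$ is ramified on $\Gamma$. These sums therefore define a geometrically connected covering of $\Gamma$ of degree $2^{r-2g-1}$ and bounded genus. All but boundedly many of our $\varepsilon Q$ points split completely in it. For large $r$ this contradicts Weil's bound, which proves the claim.

If $D_x=\emptyset$, both fibres map to the single point $(x,\phi_nx)$. So $\pi$ and $\pi'$ are purely inseparable. Then $K_n$ and $K'_n$ are images of $k_n(\Gamma)$ under powers of Frobenius. The resulting isomorphism $K_n\to K'_n$ sends $x$ to $\phi_nx$ whenever $D_x=\emptyset$.
\end{proof}

\subsection{The reconstruction theorem for quadratic characters}

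\begin{thm}\label{thm:main}
Let $K$ and $K'$ be global function fields of odd characteristic, and let $\psi\colon H(K)\to H(K')$ be an isomorphism of groups. The following are equivalent.
\begin{enumerate}
\item $\psi$ is induced by an isomorphism of fields $K\to K'$.
\item $L(\psi\chi,s)=L(\chi,s)$ for all $\chi$.
\item We have $q=q'$, and there is a degree-preserving bijection $\phi\colon\cS\to\cS'$ between sets of places, each omitting $o(q^{n/2}/n)$ places of degree $n$, such that for each $\chi$ we have $e_{\phi v}(\psi\chi)=e_v(\chi)$ for almost all $v\in\cS$.
\end{enumerate}
The isomorphism in \textup{(1)} is unique.
\end{thm}
\begin{proof}
Clearly (1) implies (3). Under (3), the sums $\sum_{\deg v\mid n}\deg v\;e_v(\chi)^{n/\deg v}$ for $\chi$ and for $\psi\chi$ differ by $o(q^{n/2})$. They are signed power sums of the reciprocal zeros and poles of the $L$-functions. So those of absolute value at least $q^{1/2}$ agree. By Weil's theorem these determine the $L$-functions, and (2) follows.

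Assume (2). Prop.~\ref{prop:places} gives an equivalence $(\phi,\psi)$. Let $\tau\colon K_n\to K'_n$ be as in Prop.~\ref{prop:points}. Composing the equivalence between $K_n$ and $K'_n$ with $\tau^{-1}$, we get a self-equivalence $\alpha$ of $K_n$ which fixes all but a bounded number of rational places. By Weil's bound, for large $n$ a bounded set $\Sigma$ of fixed rational places generates $\Pic/2$.

We show by induction on $N\ge1$ that $\alpha$ fixes every place $v$ of degree at most $N+1$. Suppose $\alpha v\neq v$. Choose $\chi$ ramified at $v$ and unramified outside $\Sigma\cup\{v\}$. Then $\chi+\alpha\chi$ is ramified exactly at $v$ and $\alpha v$, and it is trivial at every fixed place outside $\Sigma$. These account for all but $O(N)$ points over $\FF_{Q^N}$. Weil's bound gives
\[
Q^N-2gQ^{N/2}-O(N)\le(2g+2N)Q^{N/2}.
\]
For large $Q$ this fails for all $N\ge1$. So $\tau$ induces $\phi_n$ on all places.

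Let $\iota\in\Gal(K_n/K)$. As $\phi_n$ lies over $\phi$, the automorphism $\tau\iota\tau^{-1}$ preserves the divisor of every non-constant $f\in K'$. So it multiplies $f$ by a constant $c_f$. The equation $c_ff+1=c_{f+1}(f+1)$ forces $c_f=1$. Hence $\tau\iota\tau^{-1}$ fixes $K'$, and $\tau(K)=K'$. This isomorphism induces $\phi$ on places, and therefore $\psi$ on characters.

An automorphism of $K$ that acts trivially on $H(K)$ fixes all places. It is trivial by the same computation.
\end{proof}

\subsection{The reconstruction theorem for Hilbert symbols}

A \emph{Hilbert-symbol equivalence} consists of an isomorphism $\psi\colon H(K)\to H(K')$ and a bijection $\phi$ of places with $\langle\psi\chi,\psi\theta\rangle_{\phi v}=\langle\chi,\theta\rangle_v$. One exists precisely when the Witt rings of $K$ and $K'$ are isomorphic, and for function fields this happens whenever $q\equiv q'\bmod4$ \cite{PSCL}. It is not required to preserve the parity of valuations.

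\begin{cor}\label{cor:witt}
A Hilbert-symbol equivalence between function fields is induced by an isomorphism of fields if and only if $N(\phi v)=Nv$ for almost all $v$.
\end{cor}
\begin{proof}
The condition is necessary, and it implies $q=q'$. A character is trivial at $v$ if and only if it pairs trivially at $v$ with all of $H(K)$. So $\chi$ and $\psi\chi$ have the same value wherever both are unramified, and Thm.~\ref{thm:main}(3) applies. Finally, $\psi$ determines $\phi$.
\end{proof}

\begin{cor}\label{cor:legendre}
Let $q$ be odd. Every permutation of the monic irreducible polynomials in $\FF_q[t]$ that preserves degrees and Legendre symbols has the form
\[
P(t)\mapsto a^{-\deg P}P^\iota(at+b),\qquad a\in\FF_q^{\times2},\quad b\in\FF_q,\quad\iota\in\operatorname{Aut}(\FF_q).
\]
\end{cor}
\begin{proof}
Extend the permutation to $H(\FF_q(t))$ by fixing $\eta$. This preserves all values at finite places. By Thm.~\ref{thm:main} it is induced by an automorphism, which permutes the finite places and so fixes $\infty$. The image $at+b$ of $t$ is monic up to a square, so $a$ is a square.
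\end{proof}

\subsection{Larger exceptional sets}

\begin{thm}\label{thm:sharp}
Let $K$ and $K'$ be any two function fields with constant field $\FF_q$. There are sets of places $\cS$, $\cS'$, each omitting $O(n^2q^{n/2})$ places of degree $n$, a degree-preserving bijection $\phi\colon\cS\to\cS'$, and an isomorphism $\psi\colon H(K)\to H(K')$ such that $e_{\phi v}(\psi\chi)=e_v(\chi)$ for all $\chi$ and all $v\in\cS$.
\end{thm}
\begin{proof}
Put $s_n(\chi)=\sum_{\deg v=n}e_v(\chi)$ and $B_n=nq^{n/2}$. A \emph{stage} consists of an isomorphism $\psi\colon Y\to Y'$ of finite subgroups with $\psi\eta=\eta'$, an integer $N\ge\#Y$, and a matching of some places of degree at most $N$ that respects degrees and values on $Y$. For all $n>N$ we require that
\begin{itemize}
\item $|s_n(y)-s_n(\psi y)|\le3B_n$ for all $y\in Y$,
\item each of $Y$ and $Y'$ ramifies at no more than $B_n$ places of degree $n$.
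\end{itemize}
Unmatched places of degree at most $N$ are discarded for good. We start with $Y=\FF_2\eta$, a large $N$, and the empty matching.

We can raise $N$ to $n=N+1$ as follows. Discard the ramified places of degree $n$. By Fourier inversion, the numbers of remaining places of degree $n$ with given values on $Y$ differ by at most $5B_n$ between $K$ and $K'$. Match as many as possible. At most $(5n+1)B_n$ places are discarded on each side.

Now let $\chi\notin Y$. Raise $N$ until it is large, with $N\ge2\#Y$, such that $Y$, $Y'$ and $\chi$ are unramified in all degrees $n>N$, and $|s_n(\chi+y)|\le B_n$ for these $n$ and all $y\in Y$. Let $D$ be the sum of the matched places of $K'$, and let $\infty$ be a discarded place. Choose $f_0\in K'$ regular outside $\infty$, of order at most $1$ along $D$, whose square class has the same values there as $\chi$. Let $\mu$ be a large multiple of $\deg\infty$, and pick $f$ uniformly in
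\[
f_0+\HH^0\bigl(X',\mathcal{O}(\tfrac{\mu}{\deg\infty}\infty-2D)\bigr).
\]
Its square class $\chi'$ has the required values along $D$.

By Riemann--Roch, the residues of $f$ at the places of degree $N<n\le\mu/3$ are uniformly distributed and pairwise independent. For such $n$, the number of zeros of $f$ of degree $n$ has mean at most $1$. For $y'\in Y'$, the sum $\sum_{\deg v=n}(\frac fv)e_v(y')$ has mean square at most $q^n$. So each of these $\#Y+1$ quantities exceeds $B_n$ in absolute value with probability at most $n^{-2}$. As $(\#Y+1)/N<1$, some $f$ avoids all these events. For this $f$,
\[
|s_n(\chi'+y')|\le2B_n\qquad(N<n\le\mu/3,\ y'\in Y').
\]
In particular, no $\chi'+y'$ is constant, so $\chi'\notin Y'$. For $n>\mu/3$ the function $f$ has at most two zeros of degree $n$, and $\cond(\chi'+y')\le4n$. So the same estimate follows from Weil's bound. Setting $\psi\chi=\chi'$ therefore gives a new stage.

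Alternating the roles of $K$ and $K'$, we exhaust both countable groups.
\end{proof}

The sets $\cS$ and $\cS'$ have density one. Taking $K$ and $K'$ non-isomorphic, we see that statement (b) of the introduction fails over every finite field of odd order.

\end{document}
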